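\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\Sol{\operatorname{Sol}}
\newcommand\w[1]{\mathsf{#1}}
\newcommand\qand{\qquad\mbox{and}\qquad}

\title{Equal skew Schur functions of shapes with a long leg and a long arm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billera, Thomas and van Willigenburg determined when two ribbons have the same skew Schur function. McNamara and van Willigenburg conjectured the answer for arbitrary skew shapes. Their condition is known to be sufficient, but its necessity is open.

In this paper we prove the necessity for every connected skew shape that begins with a vertical leg and ends with a horizontal arm, each at least as long as the largest overlap of two adjacent rows or columns. Between the leg and the arm the shape is arbitrary. The proof describes the zero set of a Jacobi--Trudi determinant by sparse Pad\'e approximants. An equality of skew Schur functions then descends to smaller and smaller subvarieties, and this forces the shapes to be periodic.
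\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jacobi--Trudi formula expresses the Schur function of a skew shape as
\[
s_{\lambda/\mu}=\det(h_{\lambda_i-\mu_j-i+j}),
\]
where $h_m$ is the complete symmetric function. Lascoux and Pragacz \cite{LP} gave a determinant whose entries are ribbon Schur functions. For skew staircase shapes it specializes to a determinant of $q$-Euler numbers \cite{MPP}, and Hwang et al.~\cite{HKYY} established the analogous formula for reverse plane partitions.

Ribbon determinants also show that different shapes can have the same Schur function. For the staircase $\delta_n=(n-1,\dots,1)$, for example, we have Stembridge's identity $s_{\delta_n/\mu}=s_{\delta_n/\mu'}$, see \cite{RSvW}. For skew shapes $F$ and $G$, write $F\sim G$ if $s_F=s_G$. We always have $F\sim F^*$, where $F^*$ is the rotation of $F$ by $180^\circ$. Describing the relation $\sim$ is a well-known open problem, see \cite{CP} for a recent mention.

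Reiner et al.~\cite[Section~6]{RSvW} proved that $s_F$ is irreducible in $\mathbb Z[h_1,h_2,\dots]$ if and only if $F$ is connected. This reduces the problem to connected shapes. Billera et al.~\cite{BTvW} solved it for ribbons. McNamara and van Willigenburg \cite{MvW} introduced a composition $F\circ_WE$, in which the squares of $F$ are replaced by copies of $E$ overlapping along a shape $W$, and made the following conjecture.

\begin{conj}\cite[Conjecture~5.7]{MvW}\label{conj}
Connected skew shapes $F$ and $G$ satisfy $F\sim G$ if and only if
\[
F=(\cdots(E_1\circ_{W_2}E_2)\cdots)\circ_{W_m}E_m
\]
for some factors satisfying Hypotheses I--IV of \cite{MvW}, and $G$ is obtained by rotating some of the $E_i$, each together with its $W_i$.
\end{conj}

They also predicted that the size of every equivalence class is a power of $2$. Olson-Harris \cite[Theorem~5.3.9]{OH} proved that the condition is sufficient. In the other direction, Gutschwager \cite{Gut} studied the multiplicity-free case, and Jin and Li \cite{JL} settled the shapes that differ from a ribbon by a single $2\times m$ or $m\times2$ block. The difficulty is that, as soon as a shape is not a ribbon, terms of its Jacobi--Trudi determinant can cancel.

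To state our result we need two cases of the composition. Let $\alpha$ be a ribbon and $E$ a connected skew shape, both read from southwest to northeast. Take one copy of $E$ for each square of $\alpha$.
\begin{itemize}
\item In $\alpha\circ_0E$, the first square of each copy is placed to the right of, or above, the last square of the previous copy, according as the corresponding step of $\alpha$ is horizontal or vertical.
\item Suppose that $E$ has more than one square and that its lowest row and its last column have one square each. In $\alpha\circ_1E$, the first square of each copy is identified with the last square of the previous copy. At every vertical step of $\alpha$, one more square is added immediately northwest of the common square.
\end{itemize}
These are the compositions $\alpha\circ_WE$ in which $W$ is empty or a single square.

\begin{thm}\label{thm:main}
Let $F$ be a connected skew shape. Suppose that the following conditions hold for some $r\ge1$.
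\begin{itemize}
\item The lowest $r$ rows and the last $r$ columns of $F$ have one square each.
\item $F$ contains no $2\times(r+1)$ rectangle and no $(r+1)\times2$ rectangle.
\end{itemize}
Then a skew shape $G$ satisfies $F\sim G$ if and only if there are $\theta\in\{0,1\}$, a shape $E$ and ribbons $\alpha\sim\beta$ such that
\[
F=\alpha\circ_\theta E\qand \beta\circ_\theta E\in\{G,G^*\}.
\]
\end{thm}

By \cite[Theorem~4.1]{BTvW}, ribbons satisfy $\alpha\sim\beta$ if and only if $\alpha=\alpha_1\circ_0\cdots\circ_0\alpha_m$ and $\beta$ is obtained by rotating some of the factors. Moreover, the number of such $\beta$ is a power of $2$. This leads to the following corollary.

\begin{cor}\label{cor:main}
If $F$ is as in Theorem~\ref{thm:main}, then Conjecture~\ref{conj} holds for $F$ and every $G$, and the size of the equivalence class of $F$ is a power of $2$.
\end{cor}

Every connected skew shape satisfies the hypotheses once its first column and its top row are lengthened enough. The length needed depends neither on the number of thick parts of the shape nor on how long they are. For the skew staircase $\delta_{n+2k}/\delta_n$, adding $2k-1$ squares at each end suffices for all $n$. We do not prove Conjecture~\ref{conj} in general, see Remark~\ref{rem:limit}.

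Our proof does not compare coefficients. We regard $s_F=0$ as a hypersurface whose points are quotients of two polynomials with prescribed supports. If $F\sim G$, this hypersurface has two such parametrizations. By comparing tangent spaces we show that certain coordinate subspaces of one correspond to coordinate subspaces of the other. Repeating this step leaves a problem about periodic words.

The paper is organized as follows. Section~\ref{sec:prelim} encodes skew shapes by words and collects some elementary facts. Section~\ref{sec:pade} constructs the descent, which applies to all connected skew shapes. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and prove two lemmas. We write $[i,j]=\{i,\dots,j\}$, and set $h_0=1$ and $h_m=0$ for $m<0$.

\subsection{Skew shapes, patterns and words}

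For finite sets $A,B$ of integers of the same size, let
\[
\Delta(A,B)=\det(h_{j-i})_{i\in A,\,j\in B}.
\]
Let $F=\lambda/\mu$ be a connected skew shape with $\ell$ rows, none of them empty, and with $\mu_\ell=0$. Then $s_F=\Delta(A,B)$, where $A=\{\mu_i+\ell-i\}$ and $B=\{\lambda_i+\ell-i\}$. We have $\min A=0$, and $N=\max B$ is the number of diagonals of $F$.

The \emph{core} $F^\circ$ is the shape obtained by removing the southeast border ribbon of $F$. Its Schur function is $\Delta(A\setminus\{0\},B\setminus\{N\})$, and
\begin{equation}\label{eq:core}
s_F=\pm h_Ns_{F^\circ}+(\mbox{a polynomial in }h_1,\dots,h_{N-1}).
\end{equation}
Thus $s_F$ determines $N$ and $s_{F^\circ}$.

For each position $j\in[0,N]$ we introduce two symbols $a_j$ and $c_j$, called \emph{slots}. A \emph{pattern} is a set of slots. The \emph{word} of a pattern $L$ has in position $j$ the letter $\w U$, $\w V$, $\w H$ or $\w D$, according as $L$ contains both slots, only $a_j$, only $c_j$, or neither. We identify $F$ with the pattern
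\[
\{a_j:j\in A\}\cup\{c_j:j\notin B\}.
\]
This is a form of the code of a skew shape \cite{Sta}. The patterns of connected shapes are those with $N+1$ slots in all and at least $j+2$ slots in $[0,j]$ for each $j<N$.

The \emph{dual} $L^*$ of a pattern $L$ is defined by
\[
a_j\in L^*\iff c_{N-j}\notin L\qand c_j\in L^*\iff a_{N-j}\notin L.
\]
For a connected shape this agrees with rotation. If $L$ is a pattern or a subset of $[0,N]$, then $L\pm k$ denotes its translate, from which everything outside $[0,N]$ is discarded. We denote by $L_{\le n}$ the part of $L$ in $[0,n]$.

\subsection{Composition with a ribbon}

The word of a ribbon $\alpha$ with $m$ squares is $\w Uz_1\cdots z_{m-1}\w D$, where $z_i\in\{\w H,\w V\}$ is its $i$th step. In terms of words,
\begin{align*}
\alpha\circ_0(\w Uy\w D)&=\w U\,y\,z_1\,y\cdots z_{m-1}\,y\,\w D,\\
\alpha\circ_1(\w{UV}y\w{HD})&=\w{UV}\,y\,\bar z_1\,y\cdots\bar z_{m-1}\,y\,\w{HD},
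\end{align*}
where $\bar{\w H}=\w{HV}$ and $\bar{\w V}=\w{UD}$. The ``if'' part of the next lemma is known \cite{MvW,OH,RSvW}.

\begin{lem}\label{lem:ribbon}
We have $\alpha\circ_\theta E\sim\beta\circ_\theta E$ if and only if $\alpha\sim\beta$.
\end{lem}
\begin{proof}
Whenever the words on the right hand side are connected shapes, we have
\[
s_{x\w Hy}+s_{x\w Vy}=s_{x\w D}\,s_{\w Uy}\qand
h_1s_{x\w{HV}y}-s_{x\w{UD}y}=s_{x\w{HD}}\,s_{\w{UV}y}.
\]
The first identity is \cite[I.5, Example~21]{Mac}. For the second, let the two displayed letters be in positions $j$ and $j+1$. The two matrices on the left differ in one row, so the left hand side is a single determinant with the row $(h_1h_{b-j-1}-h_{b-j})_b$. This row vanishes for $b\le j+1$. Hence the matrix is block triangular, and its blocks give the right hand side.

Let $v(\alpha)$ be the number of vertical steps of $\alpha$. Put $\Phi(\alpha)=s_{\alpha\circ_0E}$ if $\theta=0$, and $\Phi(\alpha)=(-1)^{v(\alpha)}h_1^{-v(\alpha)-1}s_{\alpha\circ_1E}$ if $\theta=1$. Then $\Phi(x\w Hy)+\Phi(x\w Vy)=\Phi(x\w D)\Phi(\w Uy)$. By induction on $v(\alpha)$ we get $\Phi(\alpha)=\phi(s_\alpha)$, where $\phi$ is the ring homomorphism sending $h_m$ to the value of $\Phi$ on a row of $m$ squares. By \eqref{eq:core}, each $\phi(h_m)$ involves a variable absent from the earlier ones, so $\phi$ is injective. Finally, $v(\alpha)$ is determined by $s_\alpha$, and also by the numbers of squares and diagonals of $\alpha\circ_1E$.
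\end{proof}

\subsection{Periodic sets}

Let $Y$ be a pattern or a subset of $[0,N]$. We say that $Y$ has \emph{period} $k\ge0$ if $Y+k\subset Y$ and $Y-k\subset Y$.

\begin{lem}\label{lem:period}
\begin{enumerate}
\item[(a)] Suppose that $Y$ has period $k$, and that $Y+(k+d)\subset Y$ and $Y-(k+e)\subset Y$, where $d,e\ge1$ and $k+d+e\le N$. Then the part of $Y$ in $[0,d+e-1]$ is invariant under addition of $d$ modulo $d+e$.
\item[(b)] Suppose that $Y$ has period $p\ge1$ and $Y+k\subset Y$, where $k+p\le N$. Then $Y$ has period $\gcd(k,p)$.
\end{enumerate}
\end{lem}
\begin{proof}
A permutation that maps a finite set into itself maps it onto itself. Apply this to addition of $d$ modulo $d+e$ and to addition of $k$ modulo $p$.
\end{proof}

We also use the theorem of Fine and Wilf \cite{FW}: a word with periods $p$ and $q$ and length at least $p+q-\gcd(p,q)$ has period $\gcd(p,q)$.

\section{Pad\'e approximants and descent}\label{sec:pade}

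It is classical that Schur functions govern Pad\'e approximants and continued fractions, see for instance \cite{LP}. In this section we use approximants whose numerator and denominator have gaps.

Let $R=\CC[t]/(t^{N+1})$. We identify a point $(h_1,\dots,h_N)\in\CC^N$ with $h=1+h_1t+\dots+h_Nt^N\in R$. For a pattern $L$, let $\langle L\rangle$ be the subspace of $R^2$ spanned by $(t^j,0)$ for $a_j\in L$ and $(0,t^j)$ for $c_j\in L$. Define
\[
\Sol(L)=\Sol_h(L)=\{f\in R:(f,hf)\in\langle L\rangle\}.
\]

Let $F$ be a connected shape with $N$ diagonals. Then $\Sol(F)$ is the left kernel of its Jacobi--Trudi matrix. If $s_{F^\circ}(h)\ne0$, every nonzero element of $\Sol(F)$ has a nonzero constant term. Let
\[
\Theta_F=\{h:s_F(h)=0,\ s_{F^\circ}(h)\ne0\}.
\]
By \eqref{eq:core}, this set depends only on $s_F$. For $h\in\Theta_F$, the space $\Sol(F)$ is spanned by a unique element $f_F$ with constant term $1$. By Cramer's rule $f_F$ is a regular function of $h$. For $L\subset F$, we define
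\[
Z_F(L)=\{h\in\Theta_F:f_F\in\Sol(L)\}.
\]

\begin{lem}\label{lem:tangent}
Let $h\in Z_F(L)$ and let $T$ be the tangent space of $Z_F(L)$ at $h$. For the pairing $(f,g)\mapsto[t^N]fg$ on $R$, we have
\[
(T+\CC h)^\perp=f_F\Sol(L^*).
\]
In particular, $\dim\Sol(L^*)=N+2-|L|$.
\end{lem}
\begin{proof}
The pairs $(f,g)\in\langle L\rangle$ with both constant terms $1$ form an affine space of dimension $|L|-2$. The map $(f,g)\mapsto g/f$ is an isomorphism from its open subset $s_{F^\circ}(g/f)\ne0$ onto $Z_F(L)$, with inverse $h\mapsto(f_F,hf_F)$. By differentiating, we see that $T+\CC h$ has dimension $|L|-1$ and consists of the elements $(g-hf)/f_F$ with $(f,g)\in\langle L\rangle$. Thus $f_Fu$ is orthogonal to it if and only if $[t^{N-j}]u=0$ for all $c_j\in L$ and $[t^{N-j}]hu=0$ for all $a_j\in L$. This says that $u\in\Sol(L^*)$.
\end{proof}

Now let $F\sim G$. We call a pair $(L,M)$ of patterns \emph{matched} if
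\[
L\subset F,\qquad M\supset G\qand Z_F(L)=Z_{G^*}(M^*).
\]
At any point of this common set, Lemma~\ref{lem:tangent} gives $f_F\Sol(L^*)=f_{G^*}\Sol(M)$. In other words, for $u\in R$,
\begin{equation}\label{eq:match}
uf_F\in\Sol(M)\iff uf_{G^*}\in\Sol(L^*).
\end{equation}
The pair $(F,G)$ is matched, so on $\Theta_F$ we have
\begin{equation}\label{eq:product}
f_Ff_{F^*}=f_Gf_{G^*}.
\end{equation}

For $k\ge0$, the \emph{descent at $k$} is the following operation on $(L,M)$. For every slot $z\in L_{\le N-k}$ with $z+k\notin M$, remove $z$ from $L$ and add $z+k$ to $M$.

\begin{prop}\label{prop:descent}
A descent of a matched pair is matched.
\end{prop}
\begin{proof}
Let $(L',M')$ be the new pair and let $h\in Z_F(L)$. By definition, $h\in Z_F(L')$ if and only if $t^kf_F\in\Sol(M)$. The pattern $(M')^*$ is obtained from $M^*$ by removing the slots $z$ in $[0,N-k]$ with $z+k\notin L^*$. Hence $h\in Z_{G^*}((M')^*)$ if and only if $t^kf_{G^*}\in\Sol(L^*)$. These two conditions are equivalent by \eqref{eq:match}.
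\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proof}

The ``if'' part of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:ribbon}. For the converse let $G\sim F$. Then $G$ is connected and has the same number $N$ of diagonals. If $r=1$, both cores are empty, both shapes are ribbons, and we take for $E$ a single square. From now on $r\ge2$. The word of $F$ begins with $\w{UV}^r$ and ends with $\w H^r\w D$, and the rows and columns of $F^\circ$ have fewer than $r$ squares.

Here is an outline of the proof. In Section~\ref{sec:point} we find a point that survives a sequence of descents. In Section~\ref{sec:stable} we describe the pairs at which such a sequence stops. In Section~\ref{sec:swap} we deduce that each removed slot comes from one of two local moves. In Sections~\ref{sec:corner} and~\ref{sec:end} we show that these moves occur along an arithmetic progression and that $F$ is periodic elsewhere.

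We use the following sets of slots, whenever they lie in $[0,N]$:
\begin{align*}
P_j&=\{c_j,a_j,a_{j+1},\dots,a_{j+r}\},&P_j^-&=P_j\setminus\{a_{j+r}\},\\
Q_j&=\{c_j,a_j,a_{j-1},\dots,a_{j-r}\},&Q_j^-&=Q_j\setminus\{a_{j-r}\}.
\end{align*}
Thus $F$ contains $P_0$ and is disjoint from $Q_N$. Fix positive real numbers $x_1,\dots,x_r$ that are algebraically independent over $\mathbb Q$.

\begin{lem}\label{lem:noleg}
For $j>0$, neither $F$ nor $G$ contains $P_j^-$. For $j<N$, both $F$ and $G$ meet $Q_j^-$.
\end{lem}
\begin{proof}
The cores of $F,G,F^*,G^*$ have the same Schur function. By hypothesis it is nonzero at $h=\prod_{i<r}(1-x_it)^{-1}$ and at $h=\prod_{i<r}(1+x_it)$. If $P_j^-\subset F$, then $t^j/h\in\Sol(F)$ at the first point. If $F\cap Q_j^-=\emptyset$, then $t^{N-j}\in\Sol(F^*)$ at the second point. These solutions have no constant term, which is impossible. The same argument applies to $G$.
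\end{proof}

\subsection{A special point}\label{sec:point}

From now on, solution spaces are taken at the point
\[
h=\prod_{i=1}^r(1-x_it)^{-1}.
\]
It lies in $\Theta_F$, and there we have $f_F=1/h$ and $f_{F^*}\equiv1\pmod{t^{r+1}}$. In the next lemma the patterns may have any length.

\begin{lem}\label{lem:degree}
Let $K$ and $K'$ be patterns whose solution spaces are spanned by $f$ and $f'$, both with constant term $1$. Suppose that $hf\equiv(f')^\epsilon\pmod{t^{r+1}}$, where $\epsilon=\pm1$. Then $f'\equiv1\pmod{t^{r+1}}$, unless $\epsilon=-1$, $a_1\notin K$ and $a_1\in K'$.
\end{lem}
\begin{proof}
Suppose that $f'=1+\gamma t^m+\cdots$ with $\gamma\ne0$ and $1\le m\le r$. Then $hf=1+\epsilon\gamma t^m+\cdots$. We compute the degree of $\gamma$ in $x_1$ in two ways. Recall that the degree in $x_1$ of a nonzero skew Schur polynomial is the number of nonempty columns of its shape.

Let $A=\{j\ge m:a_j\in K'\}$. No nonzero solution of $K'$ is supported on $A$. Hence there is a set $B$ of positions $j$ with $c_j\notin K'$ such that $\Delta(A,B)\ne0$. By Cramer's rule,
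\[
\gamma=-\frac{\Delta(\{0\}\cup A\setminus\{m\},B)}{\Delta(A,B)}.
\]
The shape in the numerator is that in the denominator with its lowest row extended $m$ squares to the left. Thus $\gamma$ has degree $m$, and $\gamma<0$.

Now choose $A$ and $B$ in the same way for $K$. We have $m\notin B$ because $\gamma\ne0$. If $a_m\in K$, Cramer's rule gives
\[
\gamma=\pm\frac{\Delta([0,m-1]\cup A,\,[1,m]\cup B)}{\Delta(A,B)}.
\]
Here the shape in the denominator has a nonempty lowest row, and the numerator is obtained by adding $m$ squares below its first column. Then $\gamma$ has degree $0$, a contradiction. Hence $a_m\notin K$, and $\epsilon\gamma=(-1)^{m-1}e_m(x_1,\dots,x_r)$, which has degree $1$. Therefore $m=1$ and $\epsilon\gamma>0$, so that $\epsilon=-1$.
\end{proof}

By \eqref{eq:product} we have $hf_Gf_{G^*}\equiv1\pmod{t^{r+1}}$. The exception in Lemma~\ref{lem:degree} cannot occur for both $(K,K')=(G,G^*)$ and $(G^*,G)$. Replacing $G$ by $G^*$ if necessary, we may assume that
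\begin{equation}\label{eq:normal}
f_{G^*}\equiv1\pmod{t^{r+1}}.
\end{equation}

Let $(L,M)$ be a matched pair with $P_0\subset L$, so that our point lies in $Z_F(L)$. A \emph{start} of $(L,M)$ is the order in $t$ of a nonzero element of $\Sol(M)$, or equivalently, by \eqref{eq:match}, of $\Sol(L^*)$. An \emph{end} is a number $N-k$, where $k$ is a start. Note that $0$ is always a start.

\begin{prop}\label{prop:start}
Let $(L,M)$ be a matched pair with $P_0\subset L$.
\begin{enumerate}
\item[(a)] The number of nonzero starts equals $|F\setminus L|=|M\setminus G|$.
\item[(b)] If $k$ is a start, then $k+r<N$, $P_k\subset M$ and $L\cap Q_{N-k}=\emptyset$.
\item[(c)] If $k=N-n$ is a start and exactly $m$ starts are greater than $k$, then
\[
|M-k|\le n+1+m\qand|L_{\le n}|\ge n+1-m.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is the dimension formula in Lemma~\ref{lem:tangent}.

For (b), consider the space of all $u$ satisfying \eqref{eq:match}. It has a unique element $u=t^k+\cdots$ whose coefficients at the other starts vanish. Let $K$ be obtained from $M-k$ by deleting $c_{k'-k}$ for all starts $k'>k$. Let $K'$ be obtained from $L^*-k$ by deleting $a_{k'-k}$ for the same $k'$. Regarded as patterns on $[0,N-k]$, both have one-dimensional solution spaces, with generators $f$ and $f'$ of constant term $1$. By $hf_F=1$ and \eqref{eq:normal}, we have
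\[
hf\equiv t^{-k}u\equiv f'\pmod{t^{r+1}}.
\]
Lemma~\ref{lem:degree} gives $u\equiv t^k\pmod{t^{k+r+1}}$. Since $a_N\notin M$, the support of $uf_F$ shows that $k+r<N$ and $P_k\subset M$. The supports of $uf_{G^*}$ and $huf_{G^*}$ show that $a_k,c_k,\dots,c_{k+r}\in L^*$, that is, $L\cap Q_{N-k}=\emptyset$.

For (c), consider the map $(f,g)\mapsto g-hf$ from $\langle M\rangle\cap t^kR^2$ to $t^kR$. Its kernel has dimension $m+1$. Its image is orthogonal to $f_{G^*}\in\Sol(M^*)$, so it does not contain $t^N$. Thus $|M-k|\le m+1+n$. In the same way $|L^*-k|\le m+1+n$, which is the second inequality.
\end{proof}

By (b), a descent at a start does not remove any slot of $P_0$. We define a \emph{chain} to be a sequence of pairs that begins with $(F,G)$, continues with the descent at $0$, and then proceeds by descents at starts. All pairs in a chain are matched and satisfy $P_0\subset L$. A start of one pair is a start of all later pairs.

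\subsection{Stable pairs}\label{sec:stable}

A pair in a chain is \emph{stable} if $L+k\subset M$ for every start $k$. Since there are finitely many slots, every chain can be extended to one ending in a stable pair.

Let $(L,M)$ be stable and let $k$ be a start. We call the elements of $(M-k)\setminus L$ the \emph{$k$-holes}. Let
\[
I_k=\{k'-k:k'>k\mbox{ is a start}\}\qand J_k=\{N-k':k'>k\mbox{ is a start}\}.
\]
If $j\in I_k$ and $j+\theta\in J_k$ with $\theta\in\{0,1\}$, then $P_j\cap Q_{j+\theta}$ consists of two $k$-holes. It equals $\{a_j,c_j\}$ for $\theta=0$ and $\{a_j,a_{j+1}\}$ for $\theta=1$. We call this set a \emph{$k$-site}.

\begin{prop}\label{prop:stable}
Consider a chain ending in a stable pair $(L,M)$.
\begin{enumerate}
\item[(a)] Any two starts differ by more than $r$.
\item[(b)] Every slot removed by a descent at $k$ in the chain belongs to a $k$-site.
\item[(c)] At a $k$-site, the words of $L$ and $M-k$ on $[j-1,j+\theta+1]$ are $\w{HDV}$ and $\w{HUV}$ if $\theta=0$, and $\w{HHDV}$ and $\w{HUVV}$ if $\theta=1$.
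\end{enumerate}
\end{prop}
\begin{proof}
The word of $L$ begins with $\w{UV}^r$. The word of $M$ ends with $\w H^r\w D$, because $F\subset M$ and $f_{G^*}\in\Sol(M^*)$ satisfies \eqref{eq:normal}. For this proof, keeping the point $h$ fixed, we replace $r$ by the largest integer with these two properties. Lemma~\ref{lem:noleg} remains true, and so does Proposition~\ref{prop:start}(b), by stability.

If $L$ had the letter $\w D$ in position $r+1$, then $t^{N-r-1}/h\in\Sol(L^*)$. So $r+1$ would be an end, although $L$ meets $Q_{r+1}$. If $M$ had the letter $\w U$ in position $N-r-1$, then $M^*$ would begin with $\w{UH}^r\w D$, which forces $h_{r+1}=0$. This is false at our point. By the maximality of $r$, it follows that
\begin{equation}\label{eq:either}
c_{r+1}\in L\qquad\mbox{or}\qquad c_{N-r-1}\notin M.
\end{equation}

We prove (a) by downward induction. Let $k=N-n$ be a start, and assume that the starts $\ge k$ differ pairwise by more than $r$. Let $m=|I_k|=|J_k|$. All elements of $I_k\cup J_k$ lie strictly between $r$ and $n-r$. The sets $P_i$ for $i\in I_k$ are pairwise disjoint, and so are the sets $Q_j$ for $j\in J_k$. By Proposition~\ref{prop:start}(c), there are at most $2m$ $k$-holes.

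Call $i\in I_k$ and $j\in J_k$ \emph{linked} if $P_i^-$ meets $Q_j^-$, that is, if $0\le j-i\le2r-2$. In this case all elements of $P_i\cap Q_j$ are $k$-holes. There are two of them if $j-i\le1$, and at least three otherwise. On the other hand, by Lemma~\ref{lem:noleg}, every $P_i^-$ with $i\in I_k$ and every $Q_j^-$ with $j\in J_k$ contains a $k$-hole. The following sets are pairwise disjoint:
\begin{itemize}
\item $P_i\cap Q_j$ for linked $i$ and $j$,
\item $P_i^-$ for $i\in I_k$ not linked to anything,
\item $Q_j^-$ for $j\in J_k$ not linked to anything.
\end{itemize}
Together they contain at least $2m$ $k$-holes, so equality holds throughout. Hence these sets contain all the $k$-holes, every set of the first kind is a $k$-site, and every other set in the list contains exactly one $k$-hole. In particular,
\begin{equation}\label{eq:nohole}
c_i\mbox{ and }c_{n-i}\mbox{ are not $k$-holes for }1\le i\le r.
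\end{equation}

Suppose that $k-d$ is a start with $1\le d\le r$, and let $i=r+1-d$. We have $L+(k-d)\subset M$. If $c_{r+1}\in L$, then $c_{k+i}\in M$, so $c_i$ is a $k$-hole. If $c_{N-r-1}\notin M$, then $c_{n-i}\notin L$, so $c_{n-i}$ is a $k$-hole. By \eqref{eq:either}, this contradicts \eqref{eq:nohole}. Thus (a) holds, and the description of the $k$-holes is valid for every start $k$.

For (b), let $z$ be removed by a descent at $k$. Then $z$ is a $k$-hole with $z\in F$ and $z+k\notin G$. If $z$ were the only $k$-hole in some $P_i^-$, we would have $P_i^-\subset F$. If it were the only one in some $Q_j^-$, we would have $G\cap Q_{j+k}^-=\emptyset$. Both contradict Lemma~\ref{lem:noleg}.

For (c), note that by \eqref{eq:nohole} the word of $M$ reads $\w{UV}^r$ from each start, and the word of $L$ reads $\w H^r\w D$ up to each end. It remains to check that $a_{j-1}$ and $a_{j+\theta+1}$ are not $k$-holes. By (a), they lie in no $P_i^-$ with $i\in I_k\setminus\{j\}$ and in no $Q_i^-$ with $i\in J_k\setminus\{j+\theta\}$. Hence they lie in none of the sets listed above.
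\end{proof}

\subsection{Swaps}\label{sec:swap}

A \emph{swap of type $\theta$ at $j$} exchanges the following two words on $[j-1,j+\theta+1]$:
\[
\w{HHV}\leftrightarrow\w{HVV}\quad(\theta=0),\qquad\qquad\w{HHVV}\leftrightarrow\w{HUDV}\quad(\theta=1).
\]
It replaces one slot of $P_j\cap Q_{j+\theta}$ by the other.

\begin{lem}\label{lem:swap}
Consider a descent at $k$ in a chain. For each removed slot $z$ there are $j$ and $\theta$ with $z\in P_j\cap Q_{j+\theta}$ such that $F$ and $G-k$ differ on $[j-1,j+\theta+1]$ by a swap of type $\theta$ at $j$. As $z$ varies, $j+\theta$ runs through the new ends and $k+j$ runs through the new starts, each exactly once.
\end{lem}
\begin{proof}
Extend the chain to a stable pair. By Proposition~\ref{prop:stable}(a), the sets $Q_n^-$ for its ends $n$ are disjoint, and so are the sets $P_i^-$ for its starts $i$. Let $(L,M)$ be any pair in the chain. By Lemma~\ref{lem:noleg} and Proposition~\ref{prop:start}(a),(b), the set $F\setminus L$ consists of exactly one slot from $Q_n^-$ for each end $n<N$ of $(L,M)$. Likewise $M\setminus G$ consists of exactly one slot from $P_i^-$ for each start $i>0$.

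By Proposition~\ref{prop:stable}(b), $z$ lies in a $k$-site $\{z,z'\}\subset P_j^-\cap Q_{j+\theta}^-$. The previous paragraph gives the statement about new ends and starts. It also gives $z'\notin F$ and $z'+k\in G$. Now Proposition~\ref{prop:stable}(a),(c) determine the words of $F$ and $G-k$ on $[j-1,j+\theta+1]$.
\end{proof}

We call these the swaps of the descent.

\begin{lem}\label{lem:largest}
Let $k=N-n$ be the largest start of a pair $(L,M)$ in a chain. Then $M-k$ is obtained from $L_{\le n}$ by performing the swaps of the descent at $k$. The number of these swaps is not $1$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:start}(c), $|M-k|\le n+1\le|L_{\le n}|$. Each slot of $L_{\le n}\setminus(M-k)$ belongs to its own swap, whose other slot is in $(M-k)\setminus L_{\le n}$. Hence both patterns have $n+1$ slots, and there are no other differences.

The pattern $E=L_{\le n}$ agrees with $F$ on $[0,n-2]$ and ends with $\w D$, so it is a connected shape with $n$ diagonals. The same holds for $E'=(M^*)_{\le n}$, which is the rotation of $M-k$. Modulo $t^{n+1}$, a general point of $Z_F(L)=Z_{G^*}(M^*)$ is a general point of both $\Theta_E$ and $\Theta_{E'}$. Solving \eqref{eq:core} for $h_n$, we obtain $s_E/s_{E^\circ}=\pm s_{E'}/s_{(E')^\circ}$. By irreducibility, $s_E=s_{E'}$. However, a single swap changes either the number of columns or the number of squares.
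\end{proof}

In particular, $G$ is obtained from $F$ by the swaps of the first descent. If $G=F$, we take $E=F$ and $\theta=0$ in Theorem~\ref{thm:main}. From now on $G\ne F$.

\subsection{Periodicity of the corners}\label{sec:corner}

A \emph{corner} of a pattern is a position $j\ge1$ such that the pattern contains $a_{j-1}$ and $c_j$. Let $S$ be the set of corners of $F$. It is nonempty, and it is disjoint from $[0,r]\cup\{N-1,N\}$.

Adding or removing either slot of a swap neither creates nor destroys a corner. Hence $S$ is the set of corners of every pattern in every chain, and no start is a corner. By passing to a stable pair and by Lemma~\ref{lem:largest}, respectively, we obtain for every pair in a chain
\begin{equation}\label{eq:S}
S+k\subset S\quad\mbox{for each start }k,\qquad S-k\subset S\quad\mbox{for the largest start }k.
\end{equation}

Let $n$ be the smallest end after the first descent. From now on $\theta$ denotes the type of the swap that produced it, and $N'=N-\theta$. Then $d=n-\theta$ and $e=N-n$ are starts, $e$ is the largest one, and $d+e=N'$. By Lemma~\ref{lem:period}(a) with $k=0$, and since $0,1,N-1,N\notin S$, the set $S$ has period $\gcd(d,e)$. Let $\pi$ be the least period of $S$ that divides $N'$. Then $r<\pi\le d\le N'/2$.

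We call a start $k$ \emph{long} if $N'-k\ge2\pi$. A chain is \emph{restricted} if all its descents after the first are at long starts.

\begin{lem}\label{lem:type}
In a restricted chain, every start is a multiple of $\pi$ and every swap has type $\theta$.
\end{lem}
\begin{proof}
We use induction along the chain. Consider a descent at $k$, where $\pi\mid k$, and let $n$ be the smallest end after it. We claim that $n\ge\pi$. This has been shown for the first descent.

Suppose that $n<\pi$ for a later descent. The old ends are at least $\pi$, so $n$ is new, and it comes from a swap of some type $\theta'$. Let $d=n-\theta'$ and $e=N-k-n$. Then $k+d$ is a start and $k+e$ is the largest start. By \eqref{eq:S} and Lemma~\ref{lem:period}(a), $S$ has period $d$ on an interval of length $d+e\ge2\pi-1$. By the theorem of Fine and Wilf, $S$ has period $\gcd(d,\pi)<\pi$ on this interval, and hence everywhere. This contradiction proves the claim.

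Thus every start $k'$ satisfies $k'+\pi\le N$. By Lemma~\ref{lem:period}(b) and the minimality of $\pi$, we get $\pi\mid k'$. A swap of type $\theta'$ at $j$ gives the starts $k+j$ and $N-j-\theta'$. Therefore $\pi\mid N-\theta'$, and $\theta'=\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Fix a restricted chain whose last pair satisfies $L+k\subset M$ for every long start $k$. Let $p$ be the greatest common divisor of its starts. Then $\pi\mid p$ and $p\mid N'$. For each multiple $j\in[0,N']$ of $p$, we \emph{mark} two slots:
\[
a_j\mbox{ and }c_j\quad\mbox{if }\theta=0,\qquad\qquad a_j\mbox{ and }a_{j+1}\quad\mbox{if }\theta=1.
\]
All swaps in the chain involve only marked slots. Hence all patterns in the chain, including $F$ and $G$, have the same set $Y$ of unmarked slots.

For every long start $k$ we have $Y+k\subset Y$. If, in addition, $k$ is the largest start of some pair in the chain, then $Y-k\subset Y$. Indeed, consider the descent of that pair at $k$. It removes only marked slots. By Lemma~\ref{lem:type}, its swaps have type $\theta$ and occur at multiples of $\pi$. So both slots of each swap are marked, and Lemma~\ref{lem:largest} gives the inclusion.

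\begin{lem}\label{lem:Y}
The set $Y$ has period $p$.
\end{lem}
\begin{proof}
We show by induction along the chain that $Y$ has period $q$, the greatest common divisor of $N'$ and the current starts. At the beginning $q=N'$, and the claim holds because $F$ begins with $\w{UV}$ and ends with $\w{HD}$.

Assume the claim before a descent at $k$. Let $n$ be the smallest end after it, and let $d=n-\theta$. We first show that $Y$ has period $\gcd(q,d)$. If $n$ is not new, then $q\mid d$ and there is nothing to prove.

Suppose that $n$ is new, and let $e=N-k-n$. Then $k+d$ is a start and $k+e$ is the largest start, so $d\le e$. Both $d$ and $e$ are multiples of $\pi$. If $d=e=\pi$, then $k$ was the largest start and the descent had exactly one swap, contrary to Lemma~\ref{lem:largest}. Hence $e\ge2\pi$. This means that $k+d$ is long, so $Y+(k+d)\subset Y$.

Next we check that $Y-(k+e)\subset Y$. If $d\ge2\pi$, this holds because $k+e$ is long. Let $d=\pi$. Since $Y$ has period $k$, applying $Y+(k+\pi)\subset Y$ a total of $e/\pi$ times gives $Y+(k+e)\subset Y$. The marked slots of $L_{\le n}$ all lie in $P_0$, and these are never removed. Thus the descent at $k+e$ has no swaps, and Lemma~\ref{lem:largest} gives the required inclusion.

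Now Lemma~\ref{lem:period}(a) applies. Since $q$ divides $d+e=N'-k$, it shows that $Y$ has period $\gcd(q,d)$.

Every start $k'$ satisfies $k'+d\le N$. Hence Lemma~\ref{lem:period}(b) can be applied to each long start in turn. The only possible start that is not long is $N'-\pi$. If it occurs, then $d=\pi$, and it is a multiple of $\gcd(q,d)$. This completes the induction.
\end{proof}

Let $j$ be a multiple of $p$ with $0<j<N'$, and recall that $p>r$. By Lemma~\ref{lem:Y}, the unmarked slots of $P_j^-$ lie in $Y$, as do those of $P_0^-$. Similarly, no unmarked slot of $Q_{j+\theta}^-$ lies in $Y$. In both sets the marked slots are the two slots marked for $j$. By Lemma~\ref{lem:noleg}, each of $F$ and $G$ contains exactly one of them.

If $\theta=0$, this says that $F$ and $G$ have the form $\w U\,y\,z_1\,y\cdots z_{m-1}\,y\,\w D$ with the same word $y$ and with $z_i\in\{\w H,\w V\}$. If $\theta=1$, they have the form $\w{UV}\,y\,\bar z_1\,y\cdots\bar z_{m-1}\,y\,\w{HD}$. Counting the slots of $F$ shows that $y$ has as many slots as letters. So $E=\w Uy\w D$, or $E=\w{UV}y\w{HD}$ respectively, is a connected shape. We have
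\[
F=\alpha\circ_\theta E\qand G=\beta\circ_\theta E
\]
for some ribbons $\alpha$ and $\beta$, and $\alpha\sim\beta$ by Lemma~\ref{lem:ribbon}. This proves Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:main}}

The first assertion follows from Theorem~\ref{thm:main} and the classification of equivalent ribbons. For the second we may assume that $r\ge2$ and that the class of $F$ is larger than $\{F,F^*\}$.

Let $G\ne F$ run through the shapes equivalent to $F$ that satisfy \eqref{eq:normal}. They all give the same $\theta$. Otherwise $S$ would have two periods at most $N/2$, dividing $N$ and $N-1$ respectively, and hence period $1$. Thus they also give the same $\pi$.

Let $p_0$ be the greatest common divisor of the resulting integers $p$, so that $\pi\mid p_0$. Mark the slots using $p_0$. The unmarked slots of $F$ have every $p$ as a period, and hence period $p_0$. They agree with those of every $G$. Therefore the last step of Section~\ref{sec:end} gives one factorization $F=\alpha\circ_\theta E$ that serves for all $G$.

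The class of $F$ thus consists of the shapes $\beta\circ_\theta E$ with $\beta\sim\alpha$ and their rotations. The former begin with $\w{UV}$ and the latter with $\w{UH}$. So the class is twice as large as that of $\alpha$, and its size is a power of $2$.

\begin{remark}\label{rem:limit}
Proposition~\ref{prop:descent} holds for every equality of connected skew Schur functions, but in general the sets $Z_F(L)$ may become empty. The leg and the arm provide a point that lies in all of them, and they make Proposition~\ref{prop:stable} possible. Without this hypothesis the conclusion of Theorem~\ref{thm:main} also has to change, since Conjecture~\ref{conj} allows larger overlaps $W$ and outer factors that are not ribbons.
\end{remark}

\end{document}
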